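\documentclass[11pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[left=2.54cm,right=2.54cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\Int}{\int\limits}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\big\lvert#1\big\rvert}
\newcommand{\la}{\lambda}
\newcommand{\tar}[1]{t^{(#1)}}
\newcommand{\A}{\mathrm A}
\newcommand{\Part}{\mathscr{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the $\A_n$ AFLT integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

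\begin{abstract}
The $\A_n$ AFLT integral of Albion, Rains and Warnaar evaluates the
average of two Jack polynomials against the $\A_n$ Selberg density.
It was obtained as a limit of a Cauchy-type identity for Macdonald
polynomials.
We give a short proof, valid for the full range of parameters, that uses
only standard properties of Jack polynomials and classical analysis.
It rests on two lemmas:
(i) a Dixon--Anderson integral for Jack polynomials, proved by integrating
a Vandermonde determinant;
(ii) an integral that lowers the rank, proved by flattening a circle.
The same argument yields the normalisation, that is, Warnaar's $\A_n$
Selberg integral.
\end{abstract}

\maketitle

\section{Introduction}

In 2011, while studying the AGT conjecture, Alba, Fateev, Litvinov and
Tarnopolsky (AFLT) \cite{AFLT11} found that the Selberg integral
\cite{Selberg44} still evaluates as a product when two Jack polynomials,
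one of them with a shifted argument, are placed in the integrand.
The case of one Jack polynomial is due to Kadell \cite{Kadell97}.
In another direction, Selberg's integral had been lifted to $\A_2$ by
Tarasov and Varchenko \cite{TV03} and to $\A_n$ by Warnaar \cite{Warnaar09}.
These two generalisations were combined for $n=2$ by Fateev and Litvinov
\cite{FL12}, and for all $n$ by Albion, Rains and Warnaar \cite{ARW21}.
The purpose of this paper is to give a short proof of this last result.

To state it, fix integers $0\leq k_1\leq\dots\leq k_n$ with $k_n\geq 1$
(for $k_n=0$ there is no integral), and set
\[
k_0=k_{n+1}:=0,\qquad \alpha_{r,s}:=\alpha_r+\dots+\alpha_s,\qquad
\beta_1=\dots=\beta_{n-1}:=1,\qquad \beta_n:=\beta.
\]
The complex parameters $\alpha_1,\dots,\alpha_n,\beta,\gamma$ are subject to
\begin{equation}\label{Eq_conditions}
\begin{gathered}
\Re(\beta)>0,\qquad \abs{\Re(\gamma)}<1/k_n,\qquad
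\Re\big(\beta+(k_n-1)\gamma\big)>0,\\
\Re\big(\alpha_{r,s}+(r-s+i-1)\gamma\big)>0
\quad\text{for $1\leq r\leq s\leq n$, $1\leq i\leq k_r-k_{r-1}$},
\end{gathered}
\end{equation}
except that no upper bound on $\Re(\gamma)$ is imposed when $n=1$.
Write $\Delta(x):=\prod_{i<j}(x_i-x_j)$ and
$\Delta(x,y):=\prod_{i,j}(x_i-y_j)$, and let
$P_{\la}=P_{\la}^{(1/\gamma)}$ be the Jack polynomial.
For partitions $\la,\mu$ and alphabets $\tar{r}$ of cardinality $k_r$,
define
\begin{multline*}
I_{\la\mu}:=\Int_{C_{\gamma}^{k_1,\dots,k_n}[0,1]}
P_{\la}\big[\tar{1}\big]P_{\mu}\big[\tar{n}+\beta/\gamma-1\big]
\prod_{r=1}^n\prod_{i=1}^{k_r}\big(\tar{r}_i\big)^{\alpha_r-1}
\big(1-\tar{r}_i\big)^{\beta_r-1}\\[-1mm]
\times\prod_{r=1}^n\Abs{\Delta\big(\tar{r}\big)}^{2\gamma}
\prod_{r=1}^{n-1}\Abs{\Delta\big(\tar{r},\tar{r+1}\big)}^{-\gamma}\,
\dup\tar{1}\cdots\dup\tar{n}.
\end{multline*}
The bracket notation is explained in Section~\ref{Sec_Jack} and the chain
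of integration in Section~\ref{Sec_chain}.

\begin{theorem}[$\A_n$ AFLT integral {\cite[Theorem~1.2]{ARW21}}]
\label{Thm_AFLT}
Assume \eqref{Eq_conditions}.
For all partitions $\la,\mu$ and all integers $\ell\geq l(\la)$,
$m\geq l(\mu)$,
\begin{align}\label{Eq_AFLT}
\frac{I_{\la\mu}}{I_{00}}&=P_{\la}[k_1]\,P_{\mu}[k_n+\beta/\gamma-1]\\
&\quad\times\prod_{r=1}^n\prod_{i=1}^{\ell}
\frac{(\alpha_{1,r}+(k_1-r-i+1)\gamma)_{\la_i}}
{(\alpha_{1,r}+\beta_r+(k_1+k_r-k_{r+1}-r-m\delta_{r,n}-i)\gamma)_{\la_i}}
\notag\\
&\quad\times\prod_{r=1}^n\prod_{j=1}^m
\frac{(\alpha_{r,n}+\beta+(k_n+r-n-j-1)\gamma)_{\mu_j}}
{(\alpha_{r,n}+\beta+(k_r-k_{r-1}+k_n+r-n-\ell\delta_{r,1}-j-1)\gamma)_{\mu_j}}
\notag\\
&\quad\times\prod_{i=1}^{\ell}\prod_{j=1}^m
\frac{(\alpha_{1,n}+\beta+(k_1+k_n-n-i-j)\gamma)_{\la_i+\mu_j}}
{(\alpha_{1,n}+\beta+(k_1+k_n-n-i-j+1)\gamma)_{\la_i+\mu_j}}.\notag
\end{align}
\end{theorem}

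At zeros of $I_{00}$ and at poles of the Jack polynomials this is read as
an identity of meromorphic functions.

The proof in \cite{ARW21} works with Macdonald polynomials.
From a summation for skew Macdonald polynomials \cite{Warnaar10} it builds
an $\A_n$ Cauchy identity, converts this into a $q$-integral by two
evaluation symmetries, and then lets $q$ tend to $1$ as in \cite{Warnaar09}.
The same authors later proved an elliptic generalisation \cite{ARW25}, by a
recursion in the rank that uses Rains's elliptic interpolation kernel.
Our proof involves no $q$-analogue, no skew polynomials and no summation
beyond the ordinary Cauchy identities.

We prove the theorem in a form better suited to induction.
For $\xi=(\xi_1,\dots,\xi_k)$ let
\[
G_k(\xi;b):=\prod_{i=1}^k
\frac{\Gamma(i\gamma)\Gamma(b+(i-1)\gamma)\Gamma(\xi_i)}
{\Gamma(\gamma)\Gamma(\xi_i+b+(k-1)\gamma)},\qquad
\phi_{\mu}(z):=\prod_{j\geq 1}
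\frac{(z-j\gamma)_{\mu_j}}{(z-(j-1)\gamma)_{\mu_j}}.
\]
Given $\la$ of length at most $k_1$, define
$\xi^{(s)}=(\xi^{(s)}_1,\dots,\xi^{(s)}_{k_s})$ for $1\leq s\leq n$ by
\begin{equation}\label{Eq_xi}
\xi^{(s)}_i:=\la_i+\alpha_{r,s}+(k_r-i+r-s)\gamma,
\qquad\text{where $k_{r-1}<i\leq k_r$}.
\end{equation}

\begin{theorem}\label{Thm_product}
Assume \eqref{Eq_conditions} and $l(\la)\leq k_1$.
Then $I_{\la\mu}$ converges absolutely, and
\begin{equation}\label{Eq_product}
I_{\la\mu}=P_{\la}[k_1]\,P_{\mu}[k_n+\beta/\gamma-1]
\prod_{s=1}^n G_{k_s}\big(\xi^{(s)};\beta_s-k_{s+1}\gamma\big)
\prod_{i=1}^{k_n}\phi_{\mu}\big(\xi^{(n)}_i+\beta+(k_n-1)\gamma\big).
\end{equation}
\end{theorem}

Each $G_{k_s}$ is the value of a rank-one Kadell integral, and each
integration over an alphabet $\tar{s}$ will produce one of them.
The case $\la=\mu=0$ is the $\A_n$ Selberg integral of \cite{Warnaar09},
which we do not assume.

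Several ideas in the proof are borrowed.
For $n=1$ we follow Anderson's double-integral method \cite{Anderson91},
as adapted to Jack polynomials in \cite{Warnaar08,AFLT11}.
Those papers rely on an integral formula of Okounkov and Olshanski
\cite{OO97}.
We instead derive that formula, with the arbitrary exponents we need, from
a single determinant; we have not seen this derivation elsewhere.
For $n\geq 2$ the closest earlier work is that of Yuan, Chen, Wang and Zhang
\cite{YCWZ} (see also \cite{CYWZ}).
They lower the rank by integrating over circles at special exponents,
deform the circles onto the real chain, and continue in the exponents.
Their integrands contain generalised Jack polynomials, which in general are
not products of ordinary ones.
Our induction on $n$ has the same plan, but concerns one ordinary Jack
polynomial.
For this the integral over circles needs only orthogonality, as in
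\cite{AMOS95,MY95}.
Finally, interpolation by Carlson's theorem goes back to Selberg's own proof.

\medskip

In Section~\ref{Sec_prelim} we list the known results that we use.
Section~\ref{Sec_DA} contains the determinantal argument and the case $n=1$.
In Section~\ref{Sec_An} we lower the rank and prove both theorems, and
Section~\ref{Sec_open} raises two questions.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Partitions and shifted factorials}

We follow the notation of \cite{Macdonald95}.
A partition $\la$ has length $l(\la)$, size $\abs{\la}$ and conjugate
$\la'$, and $\Part_k$ is the set of partitions of length at most $k$.
Let $(z)_j:=z(z+1)\cdots(z+j-1)$ and
$(z;\gamma)_{\la}:=\prod_{i\geq 1}(z-(i-1)\gamma)_{\la_i}$.
Telescoping down each column of $\mu$ gives
\begin{equation}\label{Eq_phi}
\phi_{\mu}(z)=\frac{(z-\gamma;\gamma)_{\mu}}{(z;\gamma)_{\mu}}
=\prod_{c=1}^{d}\frac{z+c-1-\gamma\mu'_c}{z+c-1}
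\qquad\text{for any $d\geq\mu_1$}.
\end{equation}
In particular, $\phi_{\mu}(z)/\Gamma(z)$ is entire in $z$ and $\gamma$.

\subsection{Jack polynomials}\label{Sec_Jack}

For a symmetric function $f$, letters $x_j$ and scalars $c_j$, we write
$f[\sum_j c_jx_j]$ for the image of $f$ under the substitution
$p_r\mapsto\sum_j c_jx_j^r$ of the power sums.
Inside brackets an alphabet stands for the sum of its letters, and a
scalar $c$ for $c$ times the letter $1$.
Thus $f[k]=f(1,\dots,1)$, with $k$ ones.

The coefficients of $P_{\la}$ are rational in $\gamma$.
Let $\gamma>0$.
The following facts can be found in \cite[Chapter~VI]{Macdonald95}.
In $k$ variables, $P_{\la}$ vanishes if $l(\la)>k$, and the $P_{\la}$ with
$\la\in\Part_k$ form a basis of the symmetric polynomials.
They are homogeneous of degree $\abs{\la}$, and
\begin{equation}\label{Eq_shift}
x_1\cdots x_k\,P_{\la}(x)=P_{\la+(1^k)}(x).
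\end{equation}
They are pairwise orthogonal on the torus $\abs{x_1}=\dots=\abs{x_k}=1$
with respect to the weight $\prod_{i\neq j}(1-x_j/x_i)^{\gamma}$.
Further, $P_{\la}[k]$ is $(k\gamma;\gamma)_{\la}$ times a positive number
independent of $k$.
Hence, for $\la\in\Part_k$ and $k\geq 1$,
\begin{equation}\label{Eq_eval}
P_{\la}[k]>0\qquad\text{and}\qquad
P_{\la}[k-1]=\phi_{\la}(k\gamma)P_{\la}[k].
\end{equation}
The Cauchy identity and its dual read
\begin{align}
\prod_{i,j}(1-x_iy_j)^{-\gamma}&=\sum_{\la}b_{\la}P_{\la}(x)P_{\la}(y),
\label{Eq_Cauchy}\\
\prod_{r=1}^d\prod_j(1-u_rx_j)^{c_j}&=\sum_{\mu:\,\mu_1\leq d}
(-1)^{\abs{\mu}}P_{\mu}\Big[\sum_j c_jx_j\Big]
P^{(\gamma)}_{\mu'}(u_1,\dots,u_d),\label{Eq_dual}
\end{align}
where the $b_{\la}$ are constants whose values we do not need.
Finally, Jack polynomials are eigenfunctions of the Sekiguchi operator.
For $\nu\in\Part_d$ and $\partial_r:=\partial/\partial u_r$,
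\begin{equation}\label{Eq_Sekiguchi}
\frac{1}{\Delta(u)}\det_{1\leq r,c\leq d}
\big(u_r^{d-c}(z+c-1-\gamma u_r\partial_r)\big)P^{(\gamma)}_{\nu}(u)
=\prod_{c=1}^d(z+c-1-\gamma\nu_c)\,P^{(\gamma)}_{\nu}(u).
\end{equation}
This is \cite[Equation~(1.1)]{OO97} with $\theta=1/\gamma$ and with the
parameter $u$ of that paper equal to $(1-d-z)/\gamma$.

\subsection{Classical analysis}

Let $a_0<\dots<a_k$, and write $t\prec a$ if $a_{i-1}<t_i<a_i$ for
$1\leq i\leq k$.
For $\sigma_0,\dots,\sigma_k>0$ with sum $\sigma$, set
$\omega(z):=\prod_{j=0}^k\abs{z-a_j}^{\sigma_j-1}$.
The Dixon--Anderson integral \cite{Anderson91,Dixon05}, which is
Dirichlet's integral after a change of variables, is
\begin{equation}\label{Eq_DA}
\Int_{t\prec a}\abs{\Delta(t)}\prod_{i=1}^k\omega(t_i)\,\dup t
=\frac{\Gamma(\sigma_0)\cdots\Gamma(\sigma_k)}{\Gamma(\sigma)}
\prod_{0\leq i<j\leq k}(a_j-a_i)^{\sigma_i+\sigma_j-1}.
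\end{equation}
We also use that $\abs{\Delta(t)}^{2\gamma}$ is integrable over $[0,1]^k$
for $\gamma>-1/k$ \cite{Selberg44}, and two theorems of function theory.
By Carlson's theorem \cite[Theorem~2.8.1]{AAR99}, a function that is
holomorphic and polynomially bounded for $\Re(z)\geq 0$, and zero at
$z=0,1,2,\dots$, is identically zero.
By Landau's theorem \cite[Chapter~II, \S5]{Widder41}, if the Laplace
transform of a positive measure on $[0,\infty)$ has a finite abscissa of
convergence, then this abscissa is a singular point of the transform.

\section{Dixon--Anderson-type integrals}\label{Sec_DA}

In this section $\gamma>0$.

\subsection{A Dixon--Anderson average of Jack polynomials}

Let $\langle\,\cdot\,\rangle$ denote the average over $t\prec a$ with
respect to the integrand of \eqref{Eq_DA}.
When all $\sigma_j$ equal $\gamma$, the next lemma is the formula of
Okounkov and Olshanski \cite[\S6]{OO97}.

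\begin{lemma}\label{Lem_DA}
For every partition $\mu$,
\[
\bigg\langle P_{\mu}\Big[t+\sum_{j=0}^k(\sigma_j/\gamma-1)a_j\Big]
\bigg\rangle
=\phi_{\mu}(\sigma)\,P_{\mu}\Big[\sum_{j=0}^k(\sigma_j/\gamma)a_j\Big].
\]
\end{lemma}

\begin{proof}
Let $A(z):=\prod_j(z-a_j)$ and, for $c\geq 0$,
\[
q_c(z):=\frac{\big(z^cA(z)\omega(z)\big)'}{\omega(z)}
=z^cA(z)\bigg(\frac{c}{z}+\sum_{j=0}^k\frac{\sigma_j}{z-a_j}\bigg).
\]
This is a polynomial of degree $k+c$ with leading coefficient $\sigma+c$.
Since $A\omega$ tends to zero at every $a_j$, the integral of $q_c\omega$
over each interval $(a_{i-1},a_i)$ vanishes.

Fix $d\geq\mu_1$ and variables $v=(v_1,\dots,v_d)$.
By Vandermonde's formula, $(\sigma)_d\,\Delta(v)\Delta(v,t)\Delta(t)$ is
the determinant with rows
\[
\big(q_{d-1}(z),\dots,q_0(z),z^{k-1},\dots,z,1\big),
\qquad z=v_1,\dots,v_d,t_1,\dots,t_k.
\]
For each $i$, multiply the row of $t_i$ by $\omega(t_i)$ and integrate it
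over $(a_{i-1},a_i)$.
The lower left $k\times d$ block becomes zero, and the lower right block
has determinant $\int_{t\prec a}\Delta(t)\prod_i\omega(t_i)\,\dup t$.
As $\Delta(t)$ has constant sign for $t\prec a$, we obtain
\[
(\sigma)_d\,\Delta(v)\big\langle\Delta(v,t)\big\rangle
=\det_{1\leq r,c\leq d}\big(q_{d-c}(v_r)\big).
\]
Setting $v_r=1/u_r$, clearing powers of $u_r$ and reversing the order of
the columns turns this into
\[
(\sigma)_d\,\Delta(u)\Big\langle\prod_{r,i}(1-u_rt_i)\Big\rangle
=\prod_{r,j}(1-u_ra_j)\det_{1\leq r,c\leq d}
\bigg(u_r^{d-c}\Big(c-1+\sum_j\frac{\sigma_j}{1-u_ra_j}\Big)\bigg).
\]
The power series $g(z):=\prod_j(1-za_j)^{\sigma_j/\gamma}$ satisfies
$\sigma g(z)-\gamma zg'(z)=g(z)\sum_j\sigma_j/(1-za_j)$.
Therefore
\begin{multline*}
(\sigma)_d\,\Big\langle\prod_{r,i}(1-u_rt_i)
\prod_{r,j}(1-u_ra_j)^{\sigma_j/\gamma-1}\Big\rangle\\
=\frac{1}{\Delta(u)}\det_{1\leq r,c\leq d}
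\big(u_r^{d-c}(\sigma+c-1-\gamma u_r\partial_r)\big)\prod_{r=1}^d g(u_r).
\end{multline*}
Expand both sides by \eqref{Eq_dual}, apply \eqref{Eq_Sekiguchi} on the
right, and compare coefficients of $P^{(\gamma)}_{\mu'}(u)$.
By \eqref{Eq_phi} this is the claim.
\end{proof}

\subsection{The $\A_1$ AFLT integral}

Fix $\mu$.
For $\la\in\Part_k$ and $\alpha,\beta>0$ let
\[
J_k(\la;\alpha,\beta):=\Int_{0<t_1<\dots<t_k<1}
\frac{P_{\la}(t)}{P_{\la}[k]}\,P_{\mu}[t+\beta/\gamma-1]\,
\abs{\Delta(t)}^{2\gamma}\prod_{i=1}^k t_i^{\alpha-1}(1-t_i)^{\beta-1}\,\dup t.
\]

\begin{proposition}\label{Prop_A1}
With $\xi_i:=\la_i+\alpha+(k-i)\gamma$,
\[
J_k(\la;\alpha,\beta)=P_{\mu}[k+\beta/\gamma-1]\,G_k(\xi;\beta)
\prod_{i=1}^k\phi_{\mu}\big(\xi_i+\beta+(k-1)\gamma\big).
\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
By \eqref{Eq_shift} both sides depend on $\la$ and $\alpha$ only through
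the sums $\la_i+\alpha$, so we may assume that $\la_k=0$.
Consider the integral of
\[
\frac{P_{\la}(x)}{P_{\la}[k-1]}\,P_{\mu}[t+\beta/\gamma-1]\,
\abs{\Delta(x)\Delta(t)}\,\abs{\Delta(x,t)}^{\gamma-1}
\prod_{i=1}^k t_i^{\alpha-1}(1-t_i)^{\beta-1}
\]
over $0<t_1<x_1<t_2<\dots<x_{k-1}<t_k<1$.
It converges absolutely by \eqref{Eq_DA}, and we compute it in two ways
using \eqref{Eq_DA} and Lemma~\ref{Lem_DA}.
Integrating first over $x$, with nodes $a=t$ and all $\sigma_j=\gamma$,
and using \eqref{Eq_eval}, gives
\[
\frac{\Gamma(\gamma)^k}{\Gamma(k\gamma)}\,J_k(\la;\alpha,\beta).
\]
Integrating first over $t$, with nodes $a=(0,x,1)$ and
$(\sigma_0,\dots,\sigma_k)=(\alpha,\gamma,\dots,\gamma,\beta)$, gives
\[
\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)^{k-1}}{\Gamma(\sigma)}\,
\phi_{\mu}(\sigma)\,J_{k-1}(\la;\alpha+\gamma,\beta+\gamma),
\qquad\sigma=\alpha+\beta+(k-1)\gamma.
\]
The claimed product satisfies the resulting recursion.
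Indeed $\xi_k=\alpha$, while $\xi_1,\dots,\xi_{k-1}$ and $\beta+k\gamma$
are unchanged by $(k,\alpha,\beta)\mapsto(k-1,\alpha+\gamma,\beta+\gamma)$.
\end{proof}

\section{The $\A_n$ AFLT integral}\label{Sec_An}

\subsection{The chain of integration}\label{Sec_chain}

For $k\leq\ell$, real $x_1<\dots<x_k$ and $y\in\mathbb{R}^{\ell}$, let
\[
w(x,y):=\prod_{i=1}^k
\frac{\sin(\pi\gamma(N_i-k+i))}{\sin(\pi\gamma(\ell-k+i))},
\qquad N_i:=\#\{j:y_j>x_i\},
\]
extended to $\gamma=0$ by continuity.
To integrate over $C_{\gamma}^{k_1,\dots,k_n}[0,1]$ means to integrate over
\[
0<\tar{r}_1<\dots<\tar{r}_{k_r}<1\quad(1\leq r\leq n)
\qquad\text{with weight}\qquad
\prod_{r=1}^{n-1}w\big(\tar{r},\tar{r+1}\big).
\]

This agrees with \cite[\S4.1]{ARW21}.
The integers $N_i-k+i$ increase by at most one at each step and end at
$N_k\geq 0$.
So either one of them is zero, and then $w=0$, or all of them are positive.
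For increasing $y$ the second case means that $x_i<y_{i+\ell-k}$ for all
$i$.
This is the region used in \cite{ARW21}, and on it $w$ is the weight given
there, with $M(i)=\ell+1-N_i$.
On this region $1\leq N_i-k+i\leq\ell$.
Hence $w$ is holomorphic for $\abs{\Re(\gamma)}<1/\ell$, and positive there
for real $\gamma$.

\subsection{Lowering the rank}

\begin{lemma}\label{Lem_rank}
Let $1\leq k\leq\ell$, $0<\gamma<1/\ell$, $\nu\in\Part_k$ and
$y\in(0,1)^{\ell}$.
With $\xi_i:=\nu_i+(\ell-i+1)\gamma$,
\begin{equation}\label{Eq_rank}
\Int_{0<x_1<\dots<x_k<1}\frac{P_{\nu}(x)}{P_{\nu}[k]}\,w(x,y)\,
\frac{\abs{\Delta(x)}^{2\gamma}}{\abs{\Delta(x,y)}^{\gamma}}
\prod_{i=1}^k x_i^{(\ell-k+1)\gamma-1}\,\dup x
=G_k(\xi;1-\ell\gamma)\,\frac{P_{\nu}(y)}{P_{\nu}[\ell]}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\rho\leq 1$ let $E_{\rho}$ be the ellipse
$\cos\theta+\iup\rho\sin\theta$, oriented counterclockwise.
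Using principal branches, put
\[
F(x):=\frac{P_{\nu}(x)}{x_1\cdots x_k}\prod_{i\neq j}(1-x_j/x_i)^{\gamma}
\prod_{i=1}^k\prod_{j=1}^{\ell}(1-y_j/x_i)^{-\gamma},
\qquad T(\rho):=\Int_{E_{\rho}^k}F(x)\,\dup x.
\]
By \eqref{Eq_Cauchy} and orthogonality, $T(1)$ is $P_{\nu}(y)$ times a
constant independent of $y$.

We claim that $T(\rho)$ does not depend on $\rho$.
No two points of $E_{\rho}$ have a positive ratio, and $E_{\rho}$ avoids
$[0,1)$.
Thus $F$ is holomorphic near every point of $E_{\rho}^k$ with distinct
coordinates.
At such points, with $x_i=\cos\theta_i+\iup\rho\sin\theta_i$, the chain
rule gives
\[
\frac{\partial}{\partial\rho}
\bigg(F\prod_{j}\frac{\partial x_j}{\partial\theta_j}\bigg)
=\sum_{i=1}^k\frac{\partial}{\partial\theta_i}
\bigg(F\,\frac{\partial x_i}{\partial\rho}
\prod_{j\neq i}\frac{\partial x_j}{\partial\theta_j}\bigg).
\]
On the diagonals $F$ extends continuously by zero.
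Its first derivatives are $O(1+\sum_{i<j}\abs{x_i-x_j}^{2\gamma-1})$,
locally uniformly in $\rho$, and so are integrable.
By periodicity each term on the right therefore integrates to zero, and
$T'(\rho)=0$.

Now let $\rho\to 0$, and write $z_i:=\cos\theta_i$ and
$\varepsilon_i:=\sgn(\sin\theta_i)$.
We have
\[
\abs{F(x)}=\abs{P_{\nu}(x)}\,\abs{\Delta(x)}^{2\gamma}\,
\abs{\Delta(x,y)}^{-\gamma}\prod_i\abs{x_i}^{(\ell-k+1)\gamma-1}.
\]
This is at most a constant times
$\prod_i\abs{z_i}^{\gamma-1}\prod_{i,j}\abs{z_i-y_j}^{-\gamma}$, which is
integrable in $\theta$ because $\ell\gamma<1$.
So dominated convergence applies, and it remains to find the phases.
They come from the factors that approach the negative real axis.
\begin{itemize}
\item The factor $1-y_j/x_i$ does so if $0<z_i<y_j$.
Its imaginary part has the sign $\varepsilon_i$.
\item The factor $1-x_j/x_i$ does so if $z_j/z_i>1$.
Its imaginary part is
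$\rho z_iz_j(\tan\theta_i-\tan\theta_j)/\abs{x_i}^2$.
Since $\abs{\tan\theta_i}>\abs{\tan\theta_j}$, this has the sign
$\varepsilon_i\sgn(z_i)$.
\end{itemize}
Hence, almost everywhere,
\[
F(x)\to P_{\nu}(z)\,\frac{\abs{\Delta(z)}^{2\gamma}}{\abs{\Delta(z,y)}^{\gamma}}
\prod_{i=1}^k\frac{\abs{z_i}^{(\ell-k+1)\gamma}}{z_i}\,
\eup^{-\pi\iup\gamma\varepsilon_im_i},
\]
where
\[
m_i:=\begin{cases}
\#\{j:y_j>z_i\}-\#\{j:z_j>z_i\}&\text{if $z_i>0$},\\
\#\{j:z_j<z_i\}&\text{if $z_i<0$}.
\end{cases}
\]
The upper half of the ellipse runs from right to left, so the sum over the
$2^k$ choices of sign produces
\[
\prod_{i=1}^k\sum_{\varepsilon=\pm 1}(-\varepsilon)\,
\eup^{-\pi\iup\gamma\varepsilon m_i}
=\prod_{i=1}^k 2\iup\sin(\pi\gamma m_i).
\]
If the smallest $z_i$ is negative, then its $m_i$ is zero and the product
vanishes.
Otherwise we may assume by symmetry that $0<z_1<\dots<z_k<1$, and the
product is the numerator of $w(z,y)$ times $(2\iup)^k$.
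Thus $T(1)$ is a nonzero constant multiple of the left-hand side of
\eqref{Eq_rank}.

The left-hand side therefore equals $CP_{\nu}(y)/P_{\nu}[\ell]$, with $C$
independent of $y$.
To find $C$ take $y_1=\dots=y_{\ell}=1/2$.
Then $w(x,y)$ is the indicator function of $x_k<1/2$, and the substitution
$x=t/2$ shows that $C=J_k(\nu;(\ell-k+1)\gamma,1-\ell\gamma)$ with $\mu=0$.
By Proposition~\ref{Prop_A1} this is $G_k(\xi;1-\ell\gamma)$.
\end{proof}

For $k=0$ both sides of \eqref{Eq_rank} are $1$.

\subsection{Proof of Theorem~\ref{Thm_product}}

Let $\Omega$ be the convex open set defined by \eqref{Eq_conditions}, and
$\Omega_0$ the part of it where $\alpha_1,\dots,\alpha_n,\beta$ have real
part greater than $1$.
When we speak of holomorphy, both sides of \eqref{Eq_product} are understood
to be multiplied by a polynomial in $\gamma$ that clears the denominators of
$P_{\la}[\tar{1}]P_{\mu}[\tar{n}+\beta/\gamma-1]$.

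The right-hand side is then holomorphic on $\Omega$.
Indeed, $\Gamma(i\gamma)/\Gamma(\gamma)$ is regular for $\Re(\gamma)>-1/k_n$,
every other gamma function in a numerator has an argument with positive
real part, and $\phi_{\mu}(z)/\Gamma(z)$ is entire.
On the left, the integrand is bounded by a locally bounded multiple of the
nonnegative integrand of $I_{00}$, taken at the real parts of the parameters.
Apart from the weights $w$, the latter is a convex function of these real
parts.
So $I_{\la\mu}$ converges absolutely and is holomorphic on $\Omega_0$, or on
$\Omega$, as soon as $I_{00}$ converges at the real points of that set.

At real points of $\Omega_0$ convergence is easy.
If $\gamma\leq 0$, bound each $\abs{\Delta(\tar{r},\tar{r+1})}^{-\gamma}$ by
$1$ and use $\gamma>-1/k_n$.
If $\gamma>0$, bound each $\abs{\Delta(\tar{r})}^{2\gamma}$ by $1$ and
integrate over $\tar{1},\dots,\tar{n-1}$ in turn.
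By H\"older's inequality,
$\int_0^1\prod_{j=1}^{\ell}\abs{x-y_j}^{-\gamma}\dup x$ is bounded in $y$
when $\ell\gamma<1$.

\smallskip
We now prove \eqref{Eq_product} for real $\alpha_1,\dots,\alpha_n,\beta>1$
and $0<\gamma<1/k_n$, by induction on $n$.
The case $n=1$ is Proposition~\ref{Prop_A1}.
For $n\geq 2$, suppose first that
\begin{equation}\label{Eq_special}
\alpha_1=N+(k_2-k_1+1)\gamma
\end{equation}
with $N$ a positive integer, and put $\nu:=\la+(N^{k_1})$.
By \eqref{Eq_shift} the integral over $\tar{1}$ is that of
Lemma~\ref{Lem_rank} with $(k,\ell,y)=(k_1,k_2,\tar{2})$.
Hence
\[
\frac{I_{\la\mu}}{P_{\la}[k_1]}
=G_{k_1}\big(\xi^{(1)};1-k_2\gamma\big)\,\frac{I'_{\nu\mu}}{P_{\nu}[k_2]},
\]
where $I'$ is the integral of rank $n-1$ with data $k_2,\dots,k_n$ and
$\alpha_2,\dots,\alpha_n,\beta,\gamma$.
The vectors \eqref{Eq_xi} attached to $I'_{\nu\mu}$ are
$\xi^{(2)},\dots,\xi^{(n)}$, because \eqref{Eq_special} gives
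\[
\nu_i+\alpha_{2,s}+(k_2-i+2-s)\gamma=\xi^{(s)}_i
\qquad\text{for $i\leq k_2$ and $s\geq 2$}.
\]
The induction hypothesis thus yields \eqref{Eq_product} for the values
\eqref{Eq_special}.
Now let $N$ range over the half-plane $\Re(N)\geq 1$.
Both sides of \eqref{Eq_product} are holomorphic there.
The left-hand side is bounded, and the right-hand side is polynomially
bounded by Stirling's formula.
By Carlson's theorem they agree on the half-plane, and hence for all
$\Re(\alpha_1)>1$.
This completes the induction.
By the identity theorem, \eqref{Eq_product} holds throughout $\Omega_0$.

\smallskip
Finally, take any real point of $\Omega$ and add $z$ to each of
$\alpha_1,\dots,\alpha_n,\beta$.
Since the weights $w$ are nonnegative, $I_{00}$ becomes the Laplace transform
in $z$ of a positive measure on $[0,\infty)$.
For large $\Re(z)$ it converges and equals the right-hand side of
\eqref{Eq_product}, which is holomorphic for $\Re(z)>-\delta$ with some
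$\delta>0$.
By Landau's theorem it converges at $z=0$.
So $I_{\la\mu}$ converges absolutely and is holomorphic on $\Omega$, and
\eqref{Eq_product} extends from $\Omega_0$ to $\Omega$. \qed

\subsection{Proof of Theorem~\ref{Thm_AFLT}}

Both sides of \eqref{Eq_AFLT} vanish if $l(\la)>k_1$, so let
$\la\in\Part_{k_1}$.
Put $c_i:=\alpha_{1,n}+\beta+(k_1+k_n-n-i)\gamma$.
Raising $\ell$ by one multiplies the third double product in
\eqref{Eq_AFLT} by $\phi_{\mu}(c_{\ell+1})$ and divides the second by the
same quantity.
We may thus take $\ell=k_1$, in which case the $r=1$ factor of the second
product is $1$.

Divide \eqref{Eq_product} by its $\la=\mu=0$ case.
The functions $G_{k_s}$ give the first double product without the term
$m\delta_{r,n}$, so that its denominators for $r=n$ are $(c_i)_{\la_i}$.
For $r\geq 2$, the factors $\phi_{\mu}$ with $k_{r-1}<i\leq k_r$ telescope,
by \eqref{Eq_phi}, to the $r$th factor of the second double product.
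The remaining factors, with $i\leq k_1$, are
\[
\phi_{\mu}(c_i+\la_i)=\frac{(c_i)_{\la_i}}{(c_i-m\gamma)_{\la_i}}
\prod_{j=1}^m\frac{(c_i-j\gamma)_{\la_i+\mu_j}}
{(c_i-(j-1)\gamma)_{\la_i+\mu_j}}.
\]
They restore the term $m\delta_{r,n}$ and supply the third double
product. \qed

\section{Open problems}\label{Sec_open}

Carlson's theorem is needed only because Lemma~\ref{Lem_rank} is restricted
to special exponents.
For a general exponent one expects a Heckman--Opdam function on the right
of \eqref{Eq_rank}.
Is there an equally short direct proof of such a formula?

We have not treated the other results of \cite{ARW21}, among them the
integral over $n+1$ Schur functions and the elliptic AFLT integral.
Does the determinant in the proof of Lemma~\ref{Lem_DA} have an elliptic
counterpart that leads to the latter?

\end{document}
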